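\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Generic polydiscs on Berkovich spaces:\\
the K\"ahler seminorm as a Kobayashi metric}
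\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an analogue of Dwork's generic disc at every point of a
Berkovich space, in every dimension and every characteristic.
After a sufficiently large extension of the ground field, the rational
points lying over a given point are partitioned into open polydiscs, and
every map from a connected smooth space into the fibre factors through one
of these. In particular, on a smooth space each connected component of the
interior of a fibre is an open polydisc. We deduce that Temkin's K\"ahler
seminorm is dual to the Kobayashi metric of the fibre, and that the maximum
of the seminorm of a pluricanonical form is the largest volume of a
polydisc. No form of resolution of singularities is used.
\end{abstract}

\section{Introduction}

Let $X$ be an analytic space over a complete nonarchimedean field $k$, let
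$C$ be a large complete extension of $k$, and let $\pi: X_C \to X$ be the
projection. The purpose of this paper is to determine the analytic structure
carried by the fibres of $\pi$. For curves, this structure is supplied by
Dwork's generic disc. The problem we solve is to find the corresponding
object at an arbitrary point in higher dimension, and to relate its size to
Temkin's seminorm on differential forms.

The main results are Theorems~\ref{T:polydisc} and~\ref{T:Kobayashi}.
The rest of the introduction describes their background, the method of
proof, and a related question which we do not settle.

\subsection{Generic discs}

Let $x$ be a point of the affine line, of radius $\rho>0$, over an
algebraically closed field. If $a \in C$ lies over $x$, then so does the
whole open disc $|t-a|<\rho$, and no larger open disc does. This is the
generic disc of the theory of $p$-adic differential equations
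\cite{dwork-robba}. The fibres of $\pi$ for general curves were described by
Poineau and Pulita \cite[\S 2]{poineau-pulita}, using the structure theory
which comes from semistable reduction. Temkin \cite{temkin} defined a
canonical seminorm on the differential forms of any analytic space, and
observed that on the line $\|dt\|_x = \rho$.

In higher dimension, generic polydiscs are easy to write down at points
which come with monomial coordinates, such as the Gauss points of polyannuli
treated by Kedlaya and Xiao \cite{kedlaya-xiao}. A general point, however,
is not an Abhyankar point, and its residue field and value group need not be
finitely generated. We are not aware of an earlier construction which covers
such points.

The natural approach would be to exhibit $x$ as an intersection of domains
with log smooth models. In positive residue characteristic this is a
form of local uniformization which, to our knowledge, is open. (Perry and
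Schreieder \cite{perry-schreieder} have recently sketched a proof of
resolution in large characteristic, and they report an anonymous formal
proof in all positive characteristics. Their theorem concerns varieties
over a perfect field, rather than models over a valuation ring.) Even when
such domains exist, their coordinates change from one domain to the next,
so the shape of the intersection is not evident. For this reason
Theorem~\ref{T:polydisc} appears to be new in residue characteristic $0$ as
well.

\subsection{Deformations of a valuation ring}

We work directly with the valuation ring of the completed residue field
$\calH(x)$. Gabber and Ramero \cite{gabber-ramero} proved that its cotangent
complex is a flat module. A flat module need not be projective, so this is
weaker than formal smoothness. It does suffice to kill all obstructions to
deforming a homomorphism into the valuation ring of a spherically complete
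field. We use this to integrate all bounded derivations of $\calH(x)$ at
once, without the loss of radius caused by the factorials in Taylor's
formula.

This produces a map from a polydisc into the fibre. To see that it is
injective and maximal, we approximate the coordinates of the polydisc by
elements of $\calH(x) \otimes_k C$ of nearly optimal norm. A nonarchimedean
version of Vitali's theorem shows that these approximations converge on
every connected smooth space which maps to the fibre and passes through the
center of the polydisc.

\subsection{Maximality loci}

The locus where the seminorm of a pluricanonical form is maximal is
Temkin's version of the skeleton of Kontsevich--Soibelman and
Musta\c{t}\u{a}--Nicaise \cite{kontsevich-soibelman, mustata-nicaise}.
Temkin proved that it is piecewise linear in residue characteristic $0$,
and left open the case of residue characteristic $p$
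\cite[\S 1.1]{temkin}. Our results describe this locus in all
characteristics, as the set of ends of polydiscs of maximal volume
(Corollary~\ref{C:maximal}). They fall short of showing that it is piecewise
linear, and they do not yield local uniformization: we uniformize the fibre
over a point, not a neighborhood of the point.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the facts we need about spherically
complete fields, fibres of base change and K\"ahler seminorms. It ends with
the statements of the main theorems.

Section~\ref{sec:vitali} contains the convergence theorem for bounded
analytic functions.

In Section~\ref{sec:polydisc}, we construct the generic polydisc and prove
its universal property.

In Section~\ref{sec:metrics}, we compare the K\"ahler seminorm with the
Kobayashi metrics.

The Appendix extends the results to arbitrary complete ground fields.

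\begin{notation}
Except in the Appendix, $k$ is an algebraically closed field, complete for
a nontrivial nonarchimedean absolute value. There is no restriction on its
characteristic or residue characteristic. We fix an algebraically closed and
spherically complete extension $C$ of $k$ with $|C^\times| = \RR_{>0}$. Every
complete extension of $k$ embeds in such a field. The valuation ring of a
valued field $F$ is written $F^\circ$.

Analytic spaces are good Hausdorff spaces in the sense of Berkovich
\cite{berkovich, berkovich-etale}. \emph{Smooth} means quasi-smooth and
without boundary. We write $\DD^r$ for the open unit polydisc over $C$ with
coordinates $T = (T_1,\dots,T_r)$. For $\rho \in (0,1)$, we write
$\DD^r_\rho$ for the closed polydisc of radius $\rho$, and $z_\rho$ for its
Gauss point. A \emph{contraction} is a linear map which does not increase
seminorms.
\end{notation}

\section{Preliminaries}
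\label{sec:prelim}

This section fixes definitions and states the main results.

\subsection{Spherical completeness}

The following form of the Hahn--Banach theorem is due to Ingleton
\cite{ingleton}.

\begin{theorem} \label{T:Ingleton}
Let $F$ be a subfield of $C$, let $E$ be an $F$-vector space with a
nonarchimedean seminorm, and let $E_0$ be a subspace. Then every $F$-linear
contraction $E_0 \to C$ extends to an $F$-linear contraction $E \to C$.
\end{theorem}

It has the following well-known consequence.

\begin{lemma} \label{L:Ext}
If $M$ is a torsion-free $C^\circ$-module, then
$\Ext^1_{C^\circ}(M, C^\circ) = 0$.
\end{lemma}
\begin{proof}
Let $0 \to C^\circ \to E \to M \to 0$ be exact. Then $E$ is torsion-free.
Give $E \otimes C$ the seminorm $\|e\| = \inf\{|c| : e \in cE\}$. Since $M$
is torsion-free, we have $E \cap C = C^\circ$, so this seminorm restricts to
the absolute value on the line $C$. By Theorem~\ref{T:Ingleton}, the
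identity of $C$ extends to a contraction $E \otimes C \to C$. This carries
$E$ into $C^\circ$ and splits the sequence.
\end{proof}

\begin{remark} \label{R:bases}
Let $E$ be a finite-dimensional normed space over a complete field. For each
$\theta \in (0,1)$, there is a \emph{$\theta$-orthogonal} basis of $E$, that
is, a basis $e_1,\dots,e_r$ with
$\|\sum c_j e_j\| \geq \theta \max_j |c_j| \|e_j\|$ for all scalars $c_j$
\cite[Propositions~2.3.3/4 and~2.6.2/3]{bgr}. Over $C$ there is an
orthogonal basis \cite[Proposition~2.4.4/2]{bgr}, which can be rescaled to
an orthonormal one.
\end{remark}

\subsection{Fibres of base change}

\begin{hypothesis} \label{H:point}
From now on, $X$ is a $k$-analytic space and $\pi: X_C \to X$ is the
projection. We fix $x \in X$ and an affinoid neighborhood $\calM(A)$ of $x$,
and we put
\[
K = \calH(x), \qquad F_x = \pi^{-1}(x).
\]
The set $F_x(C)$ of $C$-rational points of $F_x$ is identified with the set
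of isometric $k$-embeddings $a: K \to C$. By a \emph{morphism $S \to F_x$},
we mean a morphism of $C$-analytic spaces $S \to X_C$ which carries every
point of $S$ into $F_x$.
\end{hypothesis}

\begin{lemma} \label{L:maps to fibre}
Let $S$ be a reduced $C$-analytic space. Pullback of functions gives a
bijection $\psi \mapsto \psi^\sharp$ between morphisms $S \to F_x$ and
$k$-algebra homomorphisms $K \to \calO(S)$ which are contractions for the
supremum norm.
\end{lemma}
\begin{proof}
Given $\psi$ and $g \in A$, the function $|\psi^* g|$ is constant with value
$|g(x)|$. Hence $\psi^* g$ is zero if $g(x) = 0$, and is invertible otherwise.
So $\psi^*$ extends to the fraction field of the image of $A$ in $K$. It then
extends to $K$ by continuity, because a reduced affinoid algebra is complete
for the supremum norm \cite[Theorem~6.2.4/1]{bgr}.

Conversely, a contractive homomorphism $\psi^\sharp$ restricts to $A$ and
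defines a morphism $\psi: S \to \calM(A)_C$. For $z \in S$ and
$g \in K^\times$, the inequality $|(\psi^\sharp g)(z)| \leq |g|$ holds for
both $g$ and $g^{-1}$, so it is an equality. Thus $\pi(\psi(z)) = x$. The two
constructions are inverse to each other.
\end{proof}

\subsection{The K\"ahler seminorm}

The following definitions are due to Temkin \cite[\S\S 4--6]{temkin}.

\begin{defn} \label{D:Kahler}
The \emph{K\"ahler seminorm} on $\Omega_{K/k}$ is the largest $K$-seminorm
such that $\|dg\| \leq |g|$ for all $g \in K$. Let $\hO_x$ be the quotient of
$\Omega_{K/k}$ by the elements of seminorm $0$. Some finitely generated
extension $k(t_1,\dots,t_N)$ is dense in $K$, so the $dt_j$ span a dense
subspace of $\hO_x$. A finite-dimensional subspace is closed, so they span
$\hO_x$. We put
\[
r(x) = \dim_K \hO_x.
\]
Give $\bigwedge^q \hO_x$ the largest seminorm such that
$\|e_1 \wedge \dots \wedge e_q\| \leq \prod_j \|e_j\|$ for all
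$e_1,\dots,e_q$. For a $q$-form $\eta$ defined near $x$, let $\|\eta\|_x$ be
the seminorm of its image in $\bigwedge^q \hO_x$.

Suppose that $X$ is quasi-smooth of pure dimension $n$. Then $r(x) \leq n$,
because $\Omega_{X,x} \otimes K$ surjects onto $\hO_x$. For a pluricanonical
form written near $x$ as $\omega = h \eta^{\otimes l}$, with $\eta$ a generator
of $\Omega^n_X$, we put $\|\omega\|_x = |h(x)| \, \|\eta\|_x^l$.
\end{defn}

\begin{remark} \label{R:usc}
It is shown in \cite[\S 6]{temkin} that these seminorms are the stalks of
seminorms on the sheaves of forms, and that the functions
$x \mapsto \|\eta\|_x$ and $x \mapsto \|\omega\|_x$ are upper semicontinuous.
They are not continuous in general.
\end{remark}

\begin{defn} \label{D:derivations}
For $a \in F_x(C)$, view $C$ as a $K$-algebra via $a$. Let $\Theta_a$ be the
space of bounded $k$-derivations $D: K \to C$, with the norm
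$\|D\| = \sup_{g \neq 0} |Dg|/|g|$. By the maximality of the K\"ahler
seminorm, $\Theta_a$ is isometric to the space of $K$-linear maps
$\hO_x \to C$. Hence it has dimension $r = r(x)$ over $C$.

We fix an orthonormal basis $D_1,\dots,D_r$ of $\Theta_a$. For a subset $I$
of $\{1,\dots,r\}$ of size $q$, define $D_I: \bigwedge^q \hO_x \to C$ by
$D_I(e_1 \wedge \dots \wedge e_q) = \det(D_i e_j)_{i \in I,\, j \leq q}$.
\end{defn}

\begin{lemma} \label{L:duality}
For $\eta \in \bigwedge^q \hO_x$ with $q \leq r$, we have
$\|\eta\| = \max_I |D_I \eta|$.
\end{lemma}
\begin{proof}
Write $\mu(\eta)$ for the right side. Expanding the determinants gives
$\mu(e_1 \wedge \dots \wedge e_q) \leq \prod_j \|e_j\|$, so
$\mu(\eta) \leq \|\eta\|$.

For the converse, take a $\theta$-orthogonal basis $e_1,\dots,e_r$ of
$\hO_x$. The dual basis satisfies $\|e_j^*\| \leq (\theta \|e_j\|)^{-1}$. The
same bound therefore holds for the coefficients of $e_j^*$ in the basis
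$D_1,\dots,D_r$. Write $\eta = \sum_H c_H e_H$, where $H$ runs over subsets of
size $q$ and $e_H = \bigwedge_{j \in H} e_j$. Since $c_H$ is the value of
$\bigwedge_{j \in H} e_j^*$ on $\eta$, we get
\[
|c_H| \prod_{j \in H} \|e_j\| \leq \theta^{-q} \mu(\eta).
\]
Hence $\|\eta\| \leq \theta^{-q} \mu(\eta)$. Now let $\theta \to 1$.
\end{proof}

\subsection{Generic polydiscs and Kobayashi metrics}

We can now state the main results. The first is proved in
\S\ref{subsec:universal}.

\begin{theorem}[Generic polydiscs] \label{T:polydisc}
Put $r = r(x)$. For each $a \in F_x(C)$, there is a morphism
$\varphi_a: \DD^r \to F_x$ with $\varphi_a(0) = a$ which has the following
properties.
\begin{enumerate}
\item[(a)]
For each $\rho < 1$, the restriction of $\varphi_a$ to $\DD^r_\rho$ is a
closed immersion into an affinoid domain of $X_C$. In particular,
$\varphi_a$ is injective.
\item[(b)]
Let $S$ be a connected smooth $C$-analytic space, let $s \in S(C)$, and let
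$\psi: S \to F_x$ be a morphism with $\psi(s) = a$. Then
$\psi = \varphi_a \circ \Psi$ for a unique morphism $\Psi: S \to \DD^r$.
\item[(c)]
If $b$ is a $C$-rational point of the image of $\varphi_a$, then $\varphi_b$
and $\varphi_a$ differ by an automorphism of $\DD^r$. Thus the sets
$\varphi_a(\DD^r(C))$ form a partition of $F_x(C)$.
\item[(d)]
If $X$ is quasi-smooth of pure dimension $n$ and $r = n$, then $\varphi_a$
is an open immersion.
\end{enumerate}
\end{theorem}

We call $\varphi_a$, or its image, the \emph{generic polydisc} at $a$.

\begin{cor} \label{C:interior}
Suppose that $X$ is smooth of pure dimension $n$ and that $F_x(C)$ is
nonempty. Then $F_x$ has nonempty interior in $X_C$ if and only if
$r(x) = n$. In that case, the connected components of the interior are
exactly the generic polydiscs.
\end{cor}
\begin{proof}
If $r(x) = n$, the generic polydiscs are open by
Theorem~\ref{T:polydisc}(d). Conversely, let $S$ be a component of the
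interior of $F_x$. It is smooth and contains a $C$-rational point $a$. By
(b), the open immersion $S \to X_C$ factors through $\varphi_a$. Considering
tangent spaces at $a$ gives $r(x) = n$. The image of $\varphi_a$ is then a
connected open subset of $F_x$ containing $S$, so it equals $S$.
\end{proof}

\begin{remark}
In residue characteristic $p$, the integer $r(x)$ can be smaller than the
transcendence degree of the residue field. Suppose that $k$ has
characteristic $p$. Let $P$ be the completed perfection of $k(t)$ for the
Gauss norm, choose $\tau \in k$ with $0 < |\tau| < 1$, and put
$u = \sum_{i \geq 1} \tau^i t^{1/p^i}$. The pair $(t,u)$ defines a point $x$
of the affine plane, with $K \subseteq P$.

Suppose that $t^{1/p^e} \in K$. Remove from $u^{p^j}$ the terms with
$i \leq j+e$, and divide by $\tau^{(j+e+1)p^j}$. The result is an element of
$K$ within $|\tau|^{p^j}$ of $t^{1/p^{e+1}}$. By induction $K = P$, so
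$r(x) = 0$. By Theorem~\ref{T:polydisc}(b), every map from an open disc to
$F_x$ is constant, although $x$ projects to the Gauss point of the $t$-line.
\end{remark}

The next definition imitates the infinitesimal metrics of complex
hyperbolic geometry. A nonarchimedean Kobayashi semi-distance was introduced
by Cherry \cite{cherry}.

\begin{defn}
Let $Z$ be a subset of $X_C$, let $a$ be a $C$-rational point of $Z$, and let
$\eta$ be a $q$-form on $X$ with $q \geq 1$. Put
\[
\kappa_Z(\eta, a) = \sup_\psi
\left| \frac{\psi^* \eta}{dT_1 \wedge \dots \wedge dT_q}(0) \right|,
\]
where $\psi$ runs over the morphisms $\DD^q \to X_C$ with image in $Z$ and
$\psi(0) = a$. For $q = 1$, this is dual to the Kobayashi--Royden metric of
$Z$. For $q = \dim X$, it is dual to the Kobayashi--Eisenman volume.
\end{defn}

The remaining statements are proved in \S\ref{subsec:completion}.

\begin{theorem}[Comparison of metrics] \label{T:Kobayashi}
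For every $q$-form $\eta$ on $X$ and every $a \in F_x(C)$, we have
\[
\|\eta\|_x = \kappa_{F_x}(\eta, a) = \inf_U \kappa_{\pi^{-1}(U)}(\eta, a),
\]
where $U$ runs over the neighborhoods of $x$ in $X$. If $q \leq r(x)$, the
supremum defining the middle term is attained by a coordinate subpolydisc of
the generic polydisc.
\end{theorem}

\begin{cor} \label{C:maximal}
Suppose that $X$ is compact and quasi-smooth of pure dimension $n \geq 1$, and
that $C$ is so large that $X(C) \to X$ is surjective. Let $\omega$ be a
nonzero section of $(\Omega^n_X)^{\otimes l}$, with $l \geq 1$, and put
$M = \max_{y \in X} \|\omega\|_y$. For a morphism $\psi: \DD^n \to X_C$, put
\[
\vol(\psi) =
\left| \frac{\psi^* \omega}{(dT_1 \wedge \dots \wedge dT_n)^{\otimes l}}(0)
\right|.
\]
\begin{enumerate}
\item[(a)]
The maximum of $\vol(\psi)$ exists, equals $M$, and is attained by an open
immersion.
\item[(b)]
We have $\|\omega\|_x = M$ if and only if there is a morphism $\psi$ with
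$\vol(\psi) = M$ such that $x$ is a cluster point of $\pi(\psi(z_\rho))$ as
$\rho \to 1$.
\end{enumerate}
\end{cor}

For curves, the ratio in the next statement is the different function of
Cohen, Temkin and Trushin \cite{ctt}.

\begin{cor} \label{C:different}
Let $f: Y \to X$ be a morphism of quasi-smooth spaces of pure dimension
$n \geq 1$. Take $y \in f^{-1}(x)$ and a point $b \in Y(C)$ over $y$. Let $\eta$
be a generator of $\Omega^n_X$ near $x$, and assume that $\|f^* \eta\|_y > 0$.
Then $f$ maps the generic polydisc at $b$ into the generic polydisc at $f(b)$.
The Jacobian of this map at the origin has absolute value
$\|f^*\eta\|_y / \|\eta\|_x$, and the map is an isomorphism if and only if
this ratio is $1$.
\end{cor}

\section{Bounded functions on smooth spaces}
\label{sec:vitali}

This section is independent of Hypothesis~\ref{H:point}. Its result is an
analogue of Vitali's convergence theorem; for nonarchimedean normal families
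in general, see \cite{fkt}.

\subsection{Propagation of convergence}

\begin{remark} \label{R:standard}
We use some standard facts about a smooth $C$-analytic space $S$.
\begin{itemize}
\item
The $C$-rational points are dense, since $C$ is algebraically closed and all
$C$-affinoid algebras are strict. Each of them has a neighborhood isomorphic
to a polydisc.
\item
An analytic function on a connected normal space which vanishes on a
nonempty open subset is zero \cite[\S 3.3]{berkovich}.
\item
Let $V \subseteq W$ be affinoid domains in $S$, with $V$ contained in the
topological interior of $W$. Since $S$ has no boundary, the restriction map
$\calO(W) \to \calO(V)$ is inner \cite[\S 2.5]{berkovich}. That is,
$\calO(W)$ is a quotient of a Tate algebra whose variables have spectral
radius less than $1$ on $V$.
\end{itemize}
\end{remark}

\begin{prop} \label{P:Vitali}
Let $S$ be a connected smooth $C$-analytic space, and let $s \in S(C)$. Let
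$f_1, f_2, \dots$ be a uniformly bounded sequence in $\calO(S)$ such that
$f_m$ vanishes at $s$ to order at least $m$. Then $f_m \to 0$ locally
uniformly on $S$.
\end{prop}
\begin{proof}
We may assume that $\dim S > 0$. Let $S_0$ be the open set of points having
a neighborhood on which $f_m \to 0$ uniformly. Expanding the $f_m$ on a
polydisc around $s$ and passing to a smaller polydisc, we see that
$s \in S_0$. It therefore suffices to show that $S_0$ is closed.

Let $z$ lie in the closure of $S_0$. Choose affinoid neighborhoods
$V \subseteq W$ of $z$, with $V$ connected and contained in the interior of
$W$. The Banach space $\calO(V)$ is of countable type, so it is isomorphic to
the space $c_0$ of null sequences \cite[\S 2.7.2]{bgr}. Let $e_1,e_2,\dots$ be
the corresponding basis, and write $f_m|_V = \sum_j c_{m,j} e_j$.

The $f_m$ are bounded in the Banach algebra $\calO(W)$, because $W$ is
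reduced. Lift them to a bounded sequence in the Tate algebra of
Remark~\ref{R:standard}, and truncate the lifts at a fixed large degree.
This shows that for each $\delta > 0$, all of the $f_m|_V$ lie within $\delta$
of a bounded subset of one finite-dimensional subspace of $\calO(V)$.
Consequently, the sequences $\gamma_j = (c_{m,j})_m$ satisfy
\begin{equation} \label{eq:tails}
\gamma_j \in \ell^\infty, \qquad \lim_{j \to \infty} \|\gamma_j\|_\infty = 0.
\end{equation}

Suppose that $f_m|_V$ does not tend to $0$. By \eqref{eq:tails}, some
$\gamma_{j_0}$ is not a null sequence. Applying Theorem~\ref{T:Ingleton} to
$\ell^\infty/c_0$, we obtain a bounded linear map $L: \ell^\infty \to C$ which
kills null sequences and satisfies $L(\gamma_{j_0}) \neq 0$. By
\eqref{eq:tails} again,
\[
g = \sum_j L(\gamma_j) e_j
\]
is a nonzero element of $\calO(V)$.

For $y \in V(C)$, the series $\sum_j e_j(y) \gamma_j$ converges in
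$\ell^\infty$ to $(f_m(y))_m$, so $g(y) = L((f_m(y))_m)$. This is zero when
$y \in S_0$. Hence $g$ vanishes on the nonempty open subset $V \cap S_0$ of
$V$, and so $g = 0$, a contradiction. Thus $f_m|_V \to 0$ and $z \in S_0$.
\end{proof}

\begin{remark}
The absence of boundary is essential, as the functions $T^m$ on the closed
unit disc show. It is equally essential in Theorem~\ref{T:polydisc}(b). The
fibre over a point of type $4$ of the line is a closed disc, and the generic
polydiscs are its open residue discs.
\end{remark}

\section{Construction of the generic polydisc}
\label{sec:polydisc}

This section contains the proof of Theorem~\ref{T:polydisc}. Throughout it,
we fix $a \in F_x(C)$, put $r = r(x)$, and let $D_1,\dots,D_r$ be as in
Definition~\ref{D:derivations}.

\subsection{Integration of bounded derivations}

Our one substantial input is the following theorem of Gabber and Ramero.

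\begin{theorem} \label{T:GR}
For any valued field extension $K$ of the algebraically closed valued field
$k$, the cotangent complex $\mathbb{L}_{K^\circ/k^\circ}$ has no homology in
positive degrees, and the $K^\circ$-module $\Omega_{K^\circ/k^\circ}$ is
torsion-free.
\end{theorem}
\begin{proof}
See \cite[Theorems~6.5.8 and~6.5.20]{gabber-ramero}.
\end{proof}

\begin{defn}
Put $R_m = C[T]/(T)^{m+1}$, normed by the maximum of the absolute values of
the coefficients. A \emph{contractive $m$-jet} is a $k$-algebra homomorphism
$K \to R_m$ which is a contraction and has constant term $a$.
\end{defn}

\begin{lemma} \label{L:lift}
Every contractive $m$-jet lifts to a contractive $(m+1)$-jet.
\end{lemma}
\begin{proof}
Since $|k^\times|$ is dense in $\RR_{>0}$, contractive $m$-jets are the same
as homomorphisms of $k^\circ$-algebras $K^\circ \to C^\circ[T]/(T)^{m+1}$ with
constant term $a$. The obstruction to lifting such a homomorphism lies in
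$\Ext^1_{K^\circ}(\mathbb{L}_{K^\circ/k^\circ}, N)$, where
$N = (T)^{m+1}/(T)^{m+2}$ \cite[III.2.2]{illusie}. Here $N$ is a finite free
$C^\circ$-module, on which $K^\circ$ acts through $a$.

A torsion-free module over a valuation ring is flat. By Theorem~\ref{T:GR},
the obstruction group is therefore
\[
\Ext^1_{K^\circ}(\Omega_{K^\circ/k^\circ}, N) =
\Ext^1_{C^\circ}(\Omega_{K^\circ/k^\circ} \otimes_{K^\circ} C^\circ, N).
\]
The module $\Omega_{K^\circ/k^\circ} \otimes_{K^\circ} C^\circ$ is flat, so this
group vanishes by Lemma~\ref{L:Ext}.
\end{proof}

\begin{construction} \label{C:phi}
The map $g \mapsto a(g) + \sum_i (D_i g) T_i$ is a contractive $1$-jet.
Applying Lemma~\ref{L:lift} repeatedly, we extend it to a $k$-algebra
homomorphism
\[
\varphi^\sharp: K \to C[[T]]
\]
such that every coefficient of $\varphi^\sharp g$ has absolute value at most
$|g|$. Such a series is an analytic function on $\DD^r$ bounded by $|g|$. By
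Lemma~\ref{L:maps to fibre}, we obtain a morphism
$\varphi = \varphi_a: \DD^r \to F_x$ with $\varphi(0) = a$.
\end{construction}

\subsection{Approximate coordinates}

\begin{defn}
Put $B = K \otimes_k C$, with the tensor product seminorm
\[
\|b\| = \inf \Bigl\{ \max_j |g_j| |c_j| : b = \sum_j g_j \otimes c_j \Bigr\}.
\]
This seminorm is submultiplicative. Every $k$-linear contraction from $K$ to
a normed $C$-vector space extends to a $C$-linear contraction on $B$, which
we denote by the same symbol. This applies to $a$, to the $D_i$, and to the
maps $\psi^\sharp$ of Lemma~\ref{L:maps to fibre}. Let $J$ be the kernel of
$a: B \to C$.
\end{defn}

\begin{lemma} \label{L:first order}
For each $\lambda > 1$, there exist $t_1,\dots,t_r \in J$ with
$\|t_i\| \leq \lambda$ and $D_j t_i = \delta_{ij}$. For any such elements and
any $b \in J$, the difference $b - \sum_i (D_i b) t_i$ lies in the closure of
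$J^2$.
\end{lemma}
\begin{proof}
The space $\Theta_a$ is isometric to the space of bounded linear forms on $B$
which kill $C + J^2$. The projection $B \to J$ given by $b \mapsto b - a(b)$
is a contraction. Hence $\Theta_a$ is also isometric to the dual of $J/J^2$,
taken with its quotient seminorm.

By Theorem~\ref{T:Ingleton}, the quotient seminorm of $b \in J$ is therefore
$\max_i |D_i b|$. Moreover, $(D_1,\dots,D_r): J \to C^r$ is surjective, since
the $D_i$ are linearly independent. Both assertions follow.
\end{proof}

\begin{lemma} \label{L:approximate}
For each $m \geq 1$, there exist $g_{1,m},\dots,g_{r,m} \in J$ with
\[
\|g_{i,m}\| \leq 1 + 1/m, \qquad
\varphi^\sharp g_{i,m} \equiv T_i \pmod{(T)^{m+1}}.
\]
\end{lemma}
\begin{proof}
Choose $\lambda > 1$ with $\lambda^{m(m+1)/2} \leq 1 + 1/m$, and take
$t_1,\dots,t_r$ as in Lemma~\ref{L:first order}. Then
$\varphi^\sharp t_i \equiv T_i \pmod{(T)^2}$.

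Fix $i$. We construct elements $b_1,\dots,b_m \in J$ with
\[
\|b_j\| \leq \lambda^{j(j+1)/2}, \qquad
\varphi^\sharp b_j \equiv T_i \pmod{(T)^{j+1}},
\]
starting from $b_1 = t_i$. Given $b_j$, let $h$ be the homogeneous part of
degree $j+1$ of $\varphi^\sharp b_j$. Its coefficients are bounded by
$\|b_j\|$, so $b_{j+1} = b_j - h(t_1,\dots,t_r)$ has the required properties.
Take $g_{i,m} = b_m$.
\end{proof}

\begin{lemma} \label{L:jets}
The map $\varphi^\sharp$ induces an isomorphism
$B/\overline{J^{m+1}} \to R_m$, where the bar denotes closure.
\end{lemma}
\begin{proof}
The map $B \to R_m$ is a contraction and kills $J^{m+1}$, so it kills the
closure. It is surjective by Lemma~\ref{L:approximate}. It remains to bound
the dimension of the source.

Take $t_1,\dots,t_r$ as in Lemma~\ref{L:first order}. Let $P$ be the space of
polynomials in the $t_i$ of degree at most $m$, and let $Q$ be the closure of
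$P + J^{m+1}$. By Lemma~\ref{L:first order}, a product of $j$ elements of $J$
is a limit of elements of the form $h(t_1,\dots,t_r) + b$, with $h$
homogeneous of degree $j$ and $b \in J^{j+1}$. By descending induction,
$J^j \subseteq Q$ for $j = m+1,\dots,1$. Hence $Q = B$.

The image of $P$ in the normed space $B/\overline{J^{m+1}}$ is thus dense.
Being finite-dimensional, it is also closed. So
$\dim B/\overline{J^{m+1}} \leq \dim P \leq \dim R_m$.
\end{proof}

\subsection{The universal property}
\label{subsec:universal}

\begin{proof}[Proof of Theorem~\ref{T:polydisc}]
We use the morphism $\varphi = \varphi_a$ of Construction~\ref{C:phi}.

(a) The series $\varphi^\sharp g_{i,m} - T_i$ has coefficients bounded by $2$
and vanishes to order at least $m+1$. So for $m$ large, its supremum on
$\DD^r_\rho$ is at most $2\rho^{m+1} < \rho$. The fraction field of the image
of $A$ is dense in $K$. After a small perturbation of the $g_{i,m}$, we thus
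find $h \in A$ with $h(x) \neq 0$ and $f_1,\dots,f_r \in A \otimes_k C$ such
that
\begin{equation} \label{eq:close}
\sup_{\DD^r_\rho} |\varphi^*(f_i/h) - T_i| < \rho \qquad (i=1,\dots,r).
\end{equation}
Let $W \subseteq \calM(A)_C$ be the affinoid domain on which
$|h| \geq |h(x)|$ and $|f_i| \leq \rho |h|$ for all $i$. Then $\varphi$ maps
$\DD^r_\rho$ into $W$, and the $f_i/h$ define a morphism $W \to \DD^r_\rho$.
By \eqref{eq:close}, the composite $\DD^r_\rho \to \DD^r_\rho$ induces the
identity on the reduction, so it is an automorphism. Hence
$\calO(W) \to \calO(\DD^r_\rho)$ is surjective. This proves (a), and shows
also that $\varphi$ is a monomorphism.

(b) Uniqueness holds because $\varphi$ is a monomorphism. For existence, let
$\gothm$ be the maximal ideal of $\calO_{S,s}$. The homomorphism
\[
B \xrightarrow{\ \psi^\sharp\ } \calO(S) \longrightarrow
\calO_{S,s}/\gothm^{m+1}
\]
is bounded, by the Cauchy inequalities on a polydisc around $s$. It kills
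$J^{m+1}$ because $\psi(s) = a$. By Lemma~\ref{L:jets}, it equals
$\theta_m \circ \varphi^\sharp$ for a unique homomorphism of $C$-algebras
$\theta_m: R_m \to \calO_{S,s}/\gothm^{m+1}$. In particular,
\begin{equation} \label{eq:theta}
\psi^\sharp g_{i,m'} \equiv \theta_m(T_i) \pmod{\gothm^{m+1}}
\qquad (m' \geq m).
\end{equation}

The functions $\psi^\sharp(g_{i,m+1} - g_{i,m})$ are bounded by $2$ on $S$,
and by \eqref{eq:theta} they vanish at $s$ to order at least $m+1$. By
Proposition~\ref{P:Vitali}, they tend to $0$ locally uniformly. By the
ultrametric inequality, the limit
\[
\Psi_i = \lim_{m \to \infty} \psi^\sharp g_{i,m}
\]
exists in $\calO(S)$. We have $\Psi_i(s) = 0$, and $|\Psi_i| \leq 1$
everywhere because $\|g_{i,m}\| \leq 1 + 1/m$. Applying
Proposition~\ref{P:Vitali} to the powers $\Psi_i^m$, we find that
$|\Psi_i| < 1$ everywhere. Thus the $\Psi_i$ define a morphism
$\Psi: S \to \DD^r$ with $\Psi(s) = 0$.

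Passing to the limit in \eqref{eq:theta} gives
$\Psi_i \equiv \theta_m(T_i) \pmod{\gothm^{m+1}}$. So for $g \in K$ and all
$m$,
\[
\Psi^*(\varphi^\sharp g) \equiv \theta_m(\varphi^\sharp g)
\equiv \psi^\sharp g \pmod{\gothm^{m+1}}.
\]
The functions $\Psi^*(\varphi^\sharp g)$ and $\psi^\sharp g$ therefore agree
near $s$, and hence on $S$. By Lemma~\ref{L:maps to fibre},
$\varphi \circ \Psi = \psi$.

(c) Applying (b) at the point $b$, we can write
$\varphi_a = \varphi_b \circ \Psi$. Then $a$ is the image under $\varphi_b$ of
the rational point $\Psi(0)$, so we can also write
$\varphi_b = \varphi_a \circ \Psi'$. Since $\varphi_a$ and $\varphi_b$ are
monomorphisms, $\Psi$ and $\Psi'$ are inverse to each other.

(d) In the proof of (a), the space $W$ is now quasi-smooth of pure dimension
$n$. The closed immersion $\DD^n_\rho \to W$ is therefore an isomorphism onto
a connected component. So $\varphi$ identifies $\DD^n_\rho$ with an affinoid
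domain of $X_C$. The open polydisc of radius $\rho$ lies in the interior of
this domain relative to $C$, and hence in its topological interior in $X_C$
\cite[Proposition~1.5.5]{berkovich-etale}. Letting $\rho \to 1$, we conclude
that $\varphi$ is an open immersion.
\end{proof}

\section{Comparison of metrics}
\label{sec:metrics}

The generic polydisc bounds the Kobayashi quantities from below. In this
section we prove the matching upper bound and deduce the remaining results.

\subsection{A Schwarz lemma}

\begin{lemma} \label{L:Schwarz}
Let $\psi: \DD^q \to X_C$ be a morphism, take $\rho \in (0,1)$, and put
$y = \pi(\psi(z_\rho))$. For any $q$-form $\eta$ defined near $y$, we have
\[
\rho^q \left| \frac{\psi^* \eta}{dT_1 \wedge \dots \wedge dT_q}(z_\rho) \right|
\leq \|\eta\|_y.
\]
\end{lemma}
\begin{proof}
Choose $c \in C$ with $|c| = \rho$. The derivations
$c\,\partial/\partial T_i$ are contractions on $C[T]$ for the $\rho$-Gauss
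norm. By the quotient rule and continuity, they extend to contractions on
$\calH(z_\rho)$. Restricting along the isometry $\calH(y) \to \calH(z_\rho)$,
we obtain $q$ linear contractions $\hO_y \to \calH(z_\rho)$. Their determinant
is a contraction $\bigwedge^q \hO_y \to \calH(z_\rho)$. It sends $\eta$ to the
value at $z_\rho$ of $c^q\, \psi^*\eta/(dT_1 \wedge \dots \wedge dT_q)$.
\end{proof}

\begin{cor} \label{C:Schwarz}
For a $q$-form $\eta$ on $X$, we have
$\kappa_Z(\eta,a) \leq \sup_{y \in \pi(Z)} \|\eta\|_y$.
\end{cor}
\begin{proof}
Every $f \in \calO(\DD^q)$ satisfies $|f(0)| \leq |f(z_\rho)|$. Apply
Lemma~\ref{L:Schwarz} and let $\rho \to 1$.
\end{proof}

\subsection{Completion of the proofs}
\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{T:Kobayashi}]
By Corollary~\ref{C:Schwarz} and upper semicontinuity (Remark~\ref{R:usc}),
\[
\kappa_{F_x}(\eta,a) \leq \inf_U \kappa_{\pi^{-1}(U)}(\eta,a)
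\leq \inf_U \sup_{y \in U} \|\eta\|_y = \|\eta\|_x.
\]
If $q > r(x)$, the right side is $0$ and we are done. Otherwise, note that
the differential of $\varphi^\sharp g$ at the origin is $\sum_i (D_i g)\,dT_i$,
by Construction~\ref{C:phi}. Hence the value of $\varphi_a^* \eta$ at the
origin is $\sum_I (D_I \eta)\, dT_I$. By Lemma~\ref{L:duality}, some $I$
satisfies $|D_I \eta| = \|\eta\|_x$. Restricting $\varphi_a$ to the
subpolydisc with coordinates $(T_i)_{i \in I}$ gives
$\kappa_{F_x}(\eta,a) \geq \|\eta\|_x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:maximal}]
The maximum $M$ exists by upper semicontinuity. Given $\psi$, put
$y_\rho = \pi(\psi(z_\rho))$. Write $\omega = h \eta^{\otimes l}$ near $y_\rho$
and apply Lemma~\ref{L:Schwarz} to $\eta$. This gives
\begin{equation} \label{eq:volume}
\rho^{nl} \vol(\psi) \leq \|\omega\|_{y_\rho} \leq M.
\end{equation}
Hence $\vol(\psi) \leq M$. Taking for $\psi$ a small polydisc around a
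rational point where $\omega$ does not vanish, we see that $M > 0$. If
$\vol(\psi) = M$, then \eqref{eq:volume} and upper semicontinuity show that
$\|\omega\| = M$ at every cluster point of the $y_\rho$.

Conversely, suppose that $\|\omega\|_x = M$, and choose $a \in F_x(C)$. Since
$M > 0$, we have $r(x) = n$, so $\varphi_a$ is an open immersion. By
Theorem~\ref{T:Kobayashi} applied to a generator of $\Omega^n_X$ near $x$, we
have $\vol(\varphi_a) = \|\omega\|_x = M$. Finally,
$\pi(\varphi_a(z_\rho)) = x$ for all $\rho$. This proves both (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:different}]
The map $\hO_x \to \hO_y$ is a contraction, so
$\|\eta\|_x \geq \|f^*\eta\|_y > 0$ and $r(x) = r(y) = n$. By
Theorem~\ref{T:polydisc}(b), we have
$f \circ \varphi_b = \varphi_{f(b)} \circ \Psi$ for a morphism
$\Psi: \DD^n \to \DD^n$ fixing the origin. The formula for the Jacobian follows
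from Theorem~\ref{T:Kobayashi} and the chain rule. The morphism $\Psi$ is
given by $n$ power series over $C^\circ$ without constant term. Such a system
has an inverse of the same kind if and only if its Jacobian at the origin is
a unit of $C^\circ$.
\end{proof}

\appendix

\section{Appendix}

Here we remove the two restrictions placed on $k$. The field $C$ is as
before.

\subsection{Trivial valuations}

Suppose that $k$ is algebraically closed and trivially valued. The
nontriviality of the valuation entered only in the proof of
Lemma~\ref{L:lift}, so it suffices to prove that lemma in this case.

Let $k'$ be a complete, algebraically closed, nontrivially valued extension
of $k$. Since $k$ is algebraically closed, the tensor product norm on
$K \otimes_k k'$ is multiplicative \cite[\S 3]{poineau}. Let $K'$ be the
completed fraction field of this ring. Choose an extension $C'$ of $C$, with
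the same properties as $C$, and an isometric embedding $a': K' \to C'$
extending $a$.

Let $j: K \to R_m$ be a contractive $m$-jet. It extends $k'$-linearly to a
contraction $K \otimes_k k' \to R_m \otimes_C C'$ with constant term $a'$. The
image of a nonzero element $g$ has constant term of absolute value $|g|$, and
all of its coefficients are bounded by $|g|$. Its inverse therefore has norm
$|g|^{-1}$. So $j$ extends to a contractive $m$-jet of $K'$ over $k'$.

Lift this jet by Lemma~\ref{L:lift}, whose proof applies to any valued
extension of $k'$ and any number of variables, and restrict the lift to $K$.
The coefficient of each monomial of degree $m+1$ is then a $k$-linear
contraction $c: K \to C'$. Multiplicativity of the lift amounts to identities
\[
c(gh) = a(g)\,c(h) + a(h)\,c(g) + e(g,h),
\]
in which $e(g,h)$ is determined by $j$ and lies in $C$. By
Theorem~\ref{T:Ingleton}, there is a $C$-linear contraction $C' \to C$ which
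is the identity on $C$. Composing each $c$ with it preserves these
identities, and gives a contractive $(m+1)$-jet $K \to R_{m+1}$ lifting $j$.

\subsection{Ground fields which are not algebraically closed}

Let $k$ be any complete subfield of $C$, and let $k^a \subseteq C$ be its
completed algebraic closure. The fibre of $X_{k^a} \to X$ over $x$ is a Galois
orbit \cite[Corollary~1.3.6]{berkovich}, so it is profinite. The set $F_x$ is
the disjoint union of the sets $F_{x'}$ for $x'$ in this orbit, and a morphism
from a connected space to $F_x$ lands in a single $F_{x'}$.

Theorem~\ref{T:polydisc} and Corollary~\ref{C:interior} therefore hold over
$k$, with $r(x)$ defined as $r(x')$. Theorem~\ref{T:Kobayashi} and its
corollaries hold with $\|\eta\|_x$ defined as $\|\eta\|_{x'}$, which is
Temkin's \emph{geometric} K\"ahler seminorm. The proofs are unchanged, since
this function is Galois invariant and so descends to an upper semicontinuous
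function on the quotient $X$ of $X_{k^a}$.

\end{document}
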